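\documentclass[preprint,12pt,authoryear]{elsarticle}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\oi}{\overline{\infty}}
\newcommand{\Npc}{\mathbb{N}\mathrm{p}}
\newcommand{\Np}{\mathbb{N}\mathrm{p}^{\infty}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\M}{\mathbf{M}^{\infty}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{example}[theorem]{Example}

\begin{document}

\begin{frontmatter}
\title{Comparing Affine Games with Local Inverses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Affine normal play allows moves that end a whole disjunctive sum at once. Larsson, Nowakowski and Santos showed that the order of affine games can be decided from their forms, through the $\infty$-maintenance property. We give a short proof of this theorem. An affine game need not have an inverse, but a suitable check behaves like one against finitely many given games, and with these local inverses the classical normal play argument goes through. We also settle two terminal situations in which the original definitions need adjusting. Finally, we give short proofs that the invertible games are the Conway games and that the games born by day $n$ form a lattice.
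\end{abstract}
\end{frontmatter}

\section{Introduction}
\label{sec:intro}

Combinatorial Game Theory analyzes two-player games without chance or hidden information by splitting positions into components and comparing those components. Only short games occur here. For the general vocabulary of the subject, see \citet{BCG82,Con76,Sie13}. Everything specific to this paper is defined and proved below.

\citet{LNS21,LNS24} enlarged the classical normal play structure $\Npc$ by two terminating games, $\infty$ and $\oi$, which end the play in favor of Left and of Right, respectively. The result is \emph{affine normal play}, denoted by $\Np$. It models checkmates, as well as moves that force a local answer or grant an extra turn. Its order is defined by a quantifier over all games, and since inverses may not exist, one cannot in general decide $G\geqslant H$ by playing $G-H$. The first main result of \citet{LNS24} removes the quantifier: $G\geqslant H$ holds exactly when the followers of $G$ and $H$ satisfy a finite condition, the \emph{$\infty$-maintenance property}. Our purpose is to give a simpler proof of that result.

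Section~\ref{sec:structure} recalls the definitions. Section~\ref{sec:order} expresses the order in terms of \emph{downlinked} pairs. This notion and its use in Theorem~\ref{thm:criterion} come from the mis\`ere theory of \citet{Sie15}, who adapted Conway's linked games.

Section~\ref{sec:comparison} proves the comparison theorem (Theorem~\ref{thm:main}). As in the proofs of Siegel and of \citet{LNS24}, the hard direction assembles one test game out of games that distinguish followers. In \citet{LNS24}, two triply indexed families of such games are regrouped under two further layers of checks, and the result is verified along two case diagrams. Here the test game is the classical one, with conjugates replaced by the \emph{local inverses} of Lemma~\ref{lem:local}. This removes a layer of checks, and the verification becomes one induction with three cases.

There is one caveat about the statement. Read literally, the definitions of \citet{LNS24} mishandle two terminal situations, and the equivalence then fails in each direction. We adopt the conventions indicated by the informal discussion in that paper, and Subsection~\ref{ssec:terminal} shows why they are needed. All our remarks refer to the arXiv version and may not apply to the printed one.

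Sections~\ref{sec:invertible} and~\ref{sec:lattice} treat the other two main results of \citet{LNS24}, on invertibility and on the lattice structure. They do not depend on Section~\ref{sec:comparison}.

\subsection{Motivational prelude}

Let $G$ and $H$ be classical games such that no $G^L\geqslant H$ and no $H^R\leqslant G$, and put
\[
X=\{-H^R\mid -G^L\}.
\]
Then Left, playing first, loses $G+X$. Her move to $G-H^R$ fails because $G\not\geqslant H^R$, and her move to $G^L+X$ is met by $G^L-G^L$. For the mirror reasons, Right, playing first, loses $H+X$.

This argument asks very little of a conjugate $-B$. Left, playing second, must win $B-B$, and she must lose $K-B$ for some given games $K\not\geqslant B$. In $\Np$ a check can do this limited job, even if $B$ has no inverse. The argument then survives, with one new case: the first player may give a check. That case is handled by induction.

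\section{The structure $\Np$ of affine game forms}
\label{sec:structure}

The definitions in this section are those of \citet{LNS24}.

\begin{definition}[Affine Games]
The \emph{infinities} $\infty$ and $\oi$ have no options and are born on day $-1$. Every other game is a form $G=\{G^{\mathcal L}\mid G^{\mathcal R}\}$, where $G^{\mathcal L}$ and $G^{\mathcal R}$ are nonempty finite sets of earlier games. Such a game is born one day after its latest option, and we call it \emph{finite}. The set of games born by day $n$ is $\mathbb{A}_n$.
\end{definition}

A game counts as one of its own followers. We write $0=\{\oi\mid\infty\}$.

\begin{definition}[Disjunctive Sum]
For finite $G$ and $H$,
\[
G+H=\{G^L+H,\;G+H^L\mid G^R+H,\;G+H^R\}.
\]
An infinity absorbs every summand other than the opposite infinity, and $\infty+\oi$ is undefined.
\end{definition}

The usual induction shows that the sum is commutative and associative. No sum below has more than one infinite summand.

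\begin{definition}[Outcomes and Order]
Left wins $\infty$ and Right wins $\oi$, whoever is to move. A player wins a finite game playing first if and only if that player can move to a game that he or she wins playing second. Let $o^L(G)$ and $o^R(G)$ in $\{\mathbf{L},\mathbf{R}\}$ be the winners when Left and Right start, respectively, and set $\mathbf{L}>\mathbf{R}$. Then $G\geqslant H$ means that, for every finite $X$,
\[
o^L(G+X)\geqslant o^L(H+X)\quad\text{and}\quad o^R(G+X)\geqslant o^R(H+X).
\]
We write $G=H$ if $G\geqslant H$ and $H\geqslant G$.
\end{definition}

\begin{definition}[Checks and Silent Games]
A game is a \emph{Left-check} if $\infty$ is one of its Left options, and is \emph{Left-silent} otherwise. \emph{Right-checks} and \emph{Right-silent} games are defined with $\oi$ and Right options. A \emph{check} is a Left-check or a Right-check. A player \emph{mates} by moving to his or her own infinity.
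\end{definition}

Note that both infinities are silent for both players. The \emph{conjugate} $-G$ is obtained by interchanging the two players, and the two infinities, throughout $G$. Conjugation reverses the order, so every statement has a \emph{dual}, which we use freely.

\begin{observation}\label{obs:infinities}
Every game satisfies $\infty\geqslant G\geqslant\oi$. Only $\infty$ itself satisfies $G\geqslant\infty$, since for any other $G$, Right wins $G+\{\oi\mid\oi\}$ playing first. Dually, only $\oi$ satisfies $G\leqslant\oi$.
\end{observation}

\section{The partial order and the Fundamental Theorem}
\label{sec:order}

\begin{definition}[Downlinks]
A finite game $X$ \emph{downlinks} $G$ to $H$ if Left, playing first, loses $G+X$, and Right, playing first, loses $H+X$. We write $G\rhd H$ if there is no such $X$.
\end{definition}

Thus $G\rhd H$ says that whenever Left wins $H+X$ playing second, she wins $G+X$ playing first. It is immediate that $\infty\rhd G\rhd\oi$, and that
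\begin{equation}\label{eq:rules}
G^R\rhd G\rhd G^L,\qquad
(G\geqslant K\rhd H\ \text{ or }\ G\rhd K\geqslant H)\implies G\rhd H.
\end{equation}

\begin{theorem}\label{thm:criterion}
Let $G$ and $H$ be finite. Then $G\geqslant H$ if and only if $G^R\rhd H$ for all $G^R$, and $G\rhd H^L$ for all $H^L$.
\end{theorem}

\begin{proof}
The conditions are necessary by \eqref{eq:rules}. Assuming them, we compare the outcomes of $G+X$ and $H+X$ by induction on $X$. If $X$ is an infinity, both sums are $X$. Otherwise, suppose that Left wins $H+X$ playing first. If her winning move is to $H^L+X$, then she wins $G+X$ playing first because $G\rhd H^L$. If it is to $H+X^L$, then her move to $G+X^L$ wins by induction. Dually, if Right wins $G+X$ playing first, then he wins $H+X$ playing first.
\end{proof}

The rest of this section is used only in Section~\ref{sec:invertible}. A move in $0$ loses at once, so adding $0$ changes no outcome, and $G+0=G$. Also, if $J$ is finite, then $G\geqslant H$ implies $G+J\geqslant H+J$, as one sees by testing with $J+X$. The next result is from \citet{LNS21}.

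\begin{theorem}[Fundamental Theorem]\label{thm:fundamental}
We have $G\geqslant0$ if and only if Left wins $G$ playing second.
\end{theorem}

\begin{proof}
If $G\geqslant 0$, test with $X=0$. For the converse, use induction. The case $G=\infty$ is clear, so let $G$ be finite. Each $G^R$ is $\infty$ or has a Left option $G^{RL}$ that Left wins playing second, in which case $G^R\rhd G^{RL}\geqslant0$. Either way, $G^R\rhd 0$. Since $G\rhd\oi$, Theorem~\ref{thm:criterion} gives $G\geqslant0$.
\end{proof}

\section{Options-only comparison}
\label{sec:comparison}

\subsection{Strategies of responses}

\begin{definition}[Strategy of Responses]\label{def:strategy}
A \emph{strategy of Right responses} in a finite game $G$ is a set $\RR$ of followers of $G$ such that
\begin{itemize}
\item $G\in\RR$ and $\infty\notin\RR$;
\item if $K\in\RR$ and $K^L$ is a Left-check, then some $K^{LR}$ belongs to $\RR$.
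\end{itemize}
A \emph{strategy of Left responses} $\LL$ is the dual notion.
\end{definition}

\begin{definition}[Locked Pairs]\label{def:locked}
A pair $(G,H)$ of finite games is \emph{locked} if, for every strategy $\RR$ of Right responses in $G$ and every strategy $\LL$ of Left responses in $H$, there are $G'\in\RR$ and $H'\in\LL$ such that
\begin{itemize}
\item $G'^L\geqslant H'$ for some Left-silent $G'^L$, or
\item $G'\geqslant H'^R$ for some Right-silent $H'^R$.
\end{itemize}
\end{definition}

\citet{LNS24} generate a strategy from $G$ by choosing exactly one response to each check. A set so generated, with all checks answered, satisfies Definition~\ref{def:strategy}, and every set satisfying that definition contains one so generated. Enlarging $\RR$ or $\LL$ only makes it easier to find $G'$ and $H'$, so the two descriptions give the same locked pairs.

\begin{definition}[$\infty$-Maintenance Property]\label{def:maintenance}
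For finite $G$ and $H$, we write $\M(G,H)$ if
\begin{enumerate}
\item $(G^R,H)$ is locked for every finite $G^R$, and $(G,H^L)$ is locked for every finite $H^L$;
\item if $H$ is a Left-check then so is $G$, and if $G$ is a Right-check then so is $H$.
\end{enumerate}
\end{definition}

This property involves finitely many comparisons between followers of $G$ and $H$, each with a smaller sum of birthdays. Comparisons with an infinity are settled by Observation~\ref{obs:infinities}.

\subsection{Two terminal situations}
\label{ssec:terminal}

Our definitions depart from the letter of \citet{LNS24} in two places. First, a Left-check whose only Right option is $\infty$ is passed over there when a strategy is generated. Here it cannot be passed over, and a pair is vacuously locked if a player has no strategy.

\begin{example}
Let $G$ and $H$ both be $\{\{\infty\mid\infty\}\mid\infty\}$, so that $G\geqslant H$. If the check may be passed over, then $\{G\}$ and $\{H^L\}$ are strategies in $G$ and in $H^L$. But $G$ has no Left-silent Left option, and $G\not\geqslant H^{LR}=\infty$. So $(G,H^L)$ would not be locked.
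\end{example}

Second, infinite options are tested there by the condition of Definition~\ref{def:locked}. Here they are governed by item~2 of Definition~\ref{def:maintenance}, which is the ``last opportunity rule'' in the informal discussion of that paper.

\begin{example}
Let $H=\{\infty\mid0\}$ and $G=\{\{\infty\mid H\}\mid0\}$. The pair $(G^R,H)$ is locked because $G^R=H^R=0$. The pair $(G,H^L)=(G,\infty)$ also meets the condition of Definition~\ref{def:locked}, since every strategy in $G$ contains $H$, which has the silent Left option $\infty$. Yet $G\not\geqslant H$: for $X=\{\oi\mid\oi\}$, Left, playing first, wins $H+X$ and loses $G+X$.
\end{example}

\subsection{The comparison theorem}

In view of Theorem~\ref{thm:criterion}, the task is to show that a finite pair is locked precisely when $G\rhd H$. We prove the two implications in turn.

\begin{theorem}\label{thm:first}
Let $G$ and $H$ be finite. If $G\rhd H$, then $(G,H)$ is locked.
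\end{theorem}

The proof needs a substitute for the conjugate. The first paragraph of its construction repeats a step of \citet{LNS24}.

\begin{lemma}[Local Inverse]\label{lem:local}
Let $B$ be Right-silent, and let $\mathcal S$ be a nonempty finite set of Left-silent games $K$, each with $K\not\geqslant B$. There is a finite game $B^\circ$ such that Left, playing second, wins $B+B^\circ$ and loses $K+B^\circ$ for every $K\in\mathcal S$.
\end{lemma}

\begin{proof}
The hypothesis gives $B\neq\oi$ and $\infty\notin\mathcal S$. The claims below about sums with $B=\infty$ or $K=\oi$ are trivial. For each $K\in\mathcal S$ there is a finite $X_K$ such that Left, playing first, wins $B+X_K$ and loses $K+X_K$. Indeed, $K\not\geqslant B$ gives either such a game or a finite $Y$ with $o^R(K+Y)<o^R(B+Y)$. In the latter case take $X_K=\{Y\mid\oi\}$. Then Left's move to $B+Y$ wins and her move to $K+Y$ loses, while a move in $K$ is not a mate and allows Right to mate.

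Now put
\[
B^\circ=\{\infty\mid X_K\ (K\in\mathcal S)\}.
\]
Right wins $K+B^\circ$ by moving to $K+X_K$. In $B+B^\circ$, his moves to $B+X_K$ lose, while a move in $B$ is not a mate and allows Left to mate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:first}]
Suppose that the strategies $\RR$ and $\LL$ show that $(G,H)$ is not locked. Let $\mathcal A$ be the set of Left-silent Left options of members of $\RR$, and let $\mathcal B$ be the set of Right-silent Right options of members of $\LL$. Then
\[
A\not\geqslant H'\quad(A\in\mathcal A,\ H'\in\LL),\qquad
G'\not\geqslant B\quad(G'\in\RR,\ B\in\mathcal B).
\]
In particular $\infty\notin\mathcal A$, so all members of $\RR$ are Left-silent. Dually, all members of $\LL$ are Right-silent. Lemma~\ref{lem:local}, with $\mathcal S=\RR$, gives a game $B^\circ$ for each $B\in\mathcal B$. Its dual, with $\mathcal S=\LL$, gives for each $A\in\mathcal A$ a game $A_\circ$ such that Right, playing second, wins $A+A_\circ$ and loses $H'+A_\circ$ for every $H'\in\LL$. Put
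\[
X=\{\oi,\ B^\circ\ (B\in\mathcal B)\mid\infty,\ A_\circ\ (A\in\mathcal A)\}.
\]
We show by induction on $G'\in\RR$ that Left, playing first, loses $G'+X$. This is clear for $G'=\oi$. Otherwise $G'$ is finite, and she has three kinds of moves.
\begin{itemize}
\item A move in $X$ leads to $\oi$ or to some $G'+B^\circ$, and she loses.
\item After a move to $A+X$ with $A\in\mathcal A$, Right wins by moving to $A+A_\circ$ (or has already won, if $A=\oi$).
\item After a move to a Left-check $G'^L$, Right answers with some $G'^{LR}\in\RR$ and wins by induction.
\end{itemize}
Dually, Right, playing first, loses $H'+X$ for every $H'\in\LL$. Hence $X$ downlinks $G$ to $H$.
\end{proof}

For the converse, the strategies are read off from the downlinking game, as in \citet{LNS24}.

\begin{theorem}\label{thm:second}
Let $G$ and $H$ be finite. If $(G,H)$ is locked, then $G\rhd H$.
\end{theorem}

\begin{proof}
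Suppose that $X$ downlinks $G$ to $H$. Then $X$ is not a check, since otherwise Left would win $G+X$, or Right would win $H+X$, by mating at once. Let $\RR$ consist of the followers $K$ of $G$ with $o^L(K+X)=\mathbf R$, and let $\LL$ consist of the followers $K$ of $H$ with $o^R(K+X)=\mathbf L$.

Clearly $G\in\RR$ and $\infty\notin\RR$. If $K\in\RR$ and $K^L$ is a Left-check, then Right has a winning move in $K^L+X$. It is not in $X$, where he has no mate and would leave Left's threat standing. So some $K^{LR}$ belongs to $\RR$. Thus $\RR$ is a strategy, and dually so is $\LL$.

For $G'\in\RR$ and $H'\in\LL$, Left, playing second, wins $H'+X$ and loses every $G'^L+X$. Hence no $G'^L\geqslant H'$, and dually no $H'^R\leqslant G'$. So $(G,H)$ is not locked.
\end{proof}

\begin{theorem}[Options-Only Comparison]\label{thm:main}
Let $G$ and $H$ be finite. Then $G\geqslant H$ if and only if $\M(G,H)$.
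\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:criterion}. By Theorems~\ref{thm:first} and~\ref{thm:second}, its conditions on finite options are item~1 of Definition~\ref{def:maintenance}. As for infinite options, $G\rhd\oi$ always holds, and $G\rhd\infty$ says that Left, playing first, wins $G+X$ for every finite $X$. This is true if $G$ is a Left-check, and otherwise fails for $X=\{\oi\mid\oi\}$. Together with the dual statements, this is item~2.
\end{proof}

\section{Conway games and invertibility}
\label{sec:invertible}

\begin{definition}[Conway Forms and Games]
A \emph{Conway form} is a finite game none of whose followers is a check. A \emph{Conway game} is a game equal to a Conway form.
\end{definition}

The \emph{size} of a form is the number of nodes of its game tree, with infinities as leaves. We need the usual reductions, which are quick consequences of Theorem~\ref{thm:criterion}.

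\begin{lemma}\label{lem:reduced}
Let $G$ be finite and of least size among the forms equal to it. Then no two distinct Left options satisfy $G^{L_1}\leqslant G^{L_2}$, and no $G^{LR}\leqslant G$.
\end{lemma}

\begin{proof}
In each case we find a smaller form $G'=G$ with the same Right options. We use Theorem~\ref{thm:criterion}, whose conditions on options shared by the two games hold by \eqref{eq:rules}.

If $G^{L_1}\leqslant G^{L_2}$, delete $G^{L_1}$. Then $G'\rhd G^{L_2}\geqslant G^{L_1}$, so $G'=G$.

Suppose that $J\leqslant G$ is a Right option of some $G^L$. Then $J\neq\infty$. Replace $G^L$ by the Left options of $J$, or by $\oi$ if $J=\oi$. We have $G\geqslant G'$, because $G\geqslant J\rhd J^L$ and $G\rhd\oi$. Next, $G'\geqslant J$: this is trivial if $J=\oi$, and otherwise follows from $G^R\rhd G\geqslant J$ and $G'\rhd J^L$. Hence $G'\geqslant J\rhd G^L$, which gives $G'\geqslant G$.
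\end{proof}

The next proof pairs the options of a game with those of its inverse, a technique of \citet{Ett96}. \citet{LNS24}, and \citet{DY25} in mis\`ere play, iterate the pairing until an option repeats. Inequality~\eqref{eq:oneround} shows that one round suffices.

\begin{theorem}\label{thm:invertible}
A game $G$ is invertible if and only if it is a Conway game, and in that case $G-G=0$.
\end{theorem}

\begin{proof}
If $C$ is a Conway form, the first player can never mate in $C-C$, so the second player wins by copying moves. Thus $C-C=0$ by Theorem~\ref{thm:fundamental} and its dual. If $G=C$, then $-G=-C$, and $G-G=0$.

Conversely, let $G+H=0$, and use induction on the size of $G$. Both games are finite, and we may take both of least size. The second player wins $G+H$, so neither game is a check.

Let $G^L$ be a finite option. Right can move from $G^L+H$ to a game $\leqslant0$. If $G^{LR}+H\leqslant0$, adding $G$ gives $G^{LR}\leqslant G$, against Lemma~\ref{lem:reduced}. So $G^L+H^R\leqslant0$ for some $H^R$, which is finite because $H$ is not a check and $\infty\not\leqslant 0$. The dual argument, applied to $G+H^R$, gives a finite $G^{L'}$ with $G^{L'}+H^R\geqslant0$. Now
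\begin{equation}\label{eq:oneround}
G^L\leqslant G^L+(G^{L'}+H^R)=(G^L+H^R)+G^{L'}\leqslant G^{L'}.
\end{equation}
By Lemma~\ref{lem:reduced}, $G^{L'}$ is $G^L$, so $G^L+H^R=0$. By induction, $G^L$ is a Conway game. Dually, so is every finite $G^R$. Replacing these options by equal Conway forms produces a Conway form, which equals $G$ by Theorem~\ref{thm:criterion} and \eqref{eq:rules}.
\end{proof}

\begin{observation}
For Conway forms, Theorems~\ref{thm:fundamental} and~\ref{thm:invertible} show that $G\geqslant H$ if and only if Left wins $G-H$ playing second. Erasing the moves to infinities, all of which lose at once, turns this into the classical test. Every classical form arises in this way, so the invertible elements of $\Np$ form an ordered group isomorphic to $\Npc$.
\end{observation}

\section{Lattice structure of the games born by day $n$}
\label{sec:lattice}

The argument here is the classical one of \citet{CPW02}, read through Theorem~\ref{thm:criterion}. For finite $G\in\mathbb A_n$, put
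\[
\lfloor G\rfloor_n=\{K\in\mathbb A_{n-1}:G\rhd K\},\qquad
\lceil G\rceil_n=\{K\in\mathbb A_{n-1}:K\rhd G\}.
\]
By Theorem~\ref{thm:criterion}, these are the games that occur as Left and as Right options, respectively, of the forms in $\mathbb A_n$ equal to $G$. Up to equality, they are therefore the sets used by \citet{LNS24}. They contain $\oi$ and $\infty$, respectively.

\begin{theorem}[Lattice Structure]
Modulo equality, $\mathbb A_n$ is a lattice with top $\infty$ and bottom $\oi$. For finite $G,H\in\mathbb A_n$,
\begin{align*}
G\vee H&=\{\lfloor G\rfloor_n\cup\lfloor H\rfloor_n\mid\lceil G\rceil_n\cap\lceil H\rceil_n\},\\
G\wedge H&=\{\lfloor G\rfloor_n\cap\lfloor H\rfloor_n\mid\lceil G\rceil_n\cup\lceil H\rceil_n\}.
\end{align*}
\end{theorem}

\begin{proof}
By Observation~\ref{obs:infinities} and duality, it suffices to check that the first form, $J\in\mathbb A_n$, is the least finite upper bound of $G$ and $H$ in $\mathbb A_n$. Every $J^R\rhd G$, and every $G^L$ is a Left option of $J$. So $J\geqslant G$ by Theorem~\ref{thm:criterion}, and likewise $J\geqslant H$.

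Let $W\in\mathbb A_n$ be a finite upper bound. By \eqref{eq:rules}, every $W^R$ lies in $\lceil G\rceil_n\cap\lceil H\rceil_n$, so it is a Right option of $J$. Again by \eqref{eq:rules}, $W\rhd J^L$ for every $J^L$. Hence $W\geqslant J$.
\end{proof}

\section*{Future work}

The local inverse $B^\circ$ depends on the finite set $\mathcal S$. We do not know whether one form, computed from $B$ alone, can serve for all Left-silent $K\not\geqslant B$ at once. If so, comparing a Left-silent game with $B$ would come down to playing a single ordinary disjunctive sum.

\end{document}
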